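\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\M}{\mathsf{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large\bf Schwarzschild Solution without Horizon from WTDiff Gravity}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study vacuum solutions of the Weyl-transverse (WTDiff) gravity in $n\ge4$ dimensions whose metric is continuous and has first derivatives in $L^p$. For $2\le p<\min\{3,4n/(n+2)\}$ we show that the Schwarzschild solution can be continued, from any radius outside the photon sphere, to a vacuum solution on the whole of $\RR^n$ with no horizon and a nowhere degenerate metric. Its scalar curvature is not constant, so it is not a solution of general relativity for any cosmological constant. For $p\ge3$ we show that every solution is a solution of general relativity. Hence for $n\ge6$ the two theories are classically equivalent precisely when $p\ge3$. In four dimensions the equivalence fails for all $p<8/3$.
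\end{abstract}

\section{Introduction}

In general relativity the cosmological constant is a parameter of the action. In unimodular gravity, and in its Weyl invariant version, the Weyl-transverse (WTDiff) gravity \cite{ABGV}, it is absent from the field equations, which are traceless. It comes back as an integration constant when the Bianchi identity is applied. This one step is the basis of the classical equivalence of the two theories.

Oda \cite{Oda1} solved the WTDiff equations with a static and spherically symmetric ansatz and obtained, in every dimension, the Schwarzschild metric in Cartesian coordinates. Charged and cosmological solutions followed \cite{Oda2}. A systematic comparison with general relativity found no difference apart from the status of the cosmological constant \cite{CGG}, and the equivalence is also the starting point of recent work on boundaries \cite{OR}. A variable cosmological term is usually obtained by adding matter that is not conserved \cite{JPS,IQ}. A jump of the cosmological term has also been proposed, in a generalized sense tied to a particular approximating sequence \cite{Jump}.

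The Bianchi identity, however, contains three derivatives of the metric, while the action and the field equations make sense as soon as one derivative is square integrable \cite{GT,LM}. Weak forms of the identity are known for metrics with two weak derivatives \cite{ABS} and for certain static singularities \cite{BKT}. It is therefore natural to ask whether the Schwarzschild field has continuations in the WTDiff gravity which general relativity does not allow.

The purpose of this article is to construct such continuations and to find how regular they can be. We consider continuous metrics with first derivatives in $L^p$, and put
\begin{equation}
p_n=\min\Big\{3,\frac{4n}{n+2}\Big\},\qquad\mbox{so that}\quad p_4=\frac83,\quad p_5=\frac{20}7,\quad p_n=3\ \ (n\ge6).
\end{equation}
The solution of \cite{Oda1} has a horizon and blows up at the origin. For every $p<p_n$ we find exact vacuum solutions on all of $\RR^n$ which agree with it outside a given radius, have no horizon, and are continuous and nondegenerate everywhere. Their cosmological term vanishes outside that radius but not inside. We also prove that the cosmological term is constant when $p\ge3$, so the range of $p$ is optimal for $n\ge6$.

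The construction draws on several known ideas. Short gravitational waves act on their background as null dust \cite{Isaacson,CB,Burnett,HL}, and a mass made of such waves is a geon \cite{Wheeler,BH}. The removal of an error by infinitely many oscillations is Nash's convex integration \cite{Nash}, which was brought to fluids in \cite{DS}, combined with concentration in \cite{BV}, and applied to a semilinear wave equation in \cite{QZ}. What we add is a way of switching a gravitational wave on and off at a small cost in $L^{p/2}$. The wave is emitted from a lattice of foci and absorbed at a second lattice, where it refocuses by the Talbot effect \cite{BK}.

The plan is the following. In Section 2 we define weak solutions and prove the equivalence with general relativity for $p\ge3$. In Section 3 we construct the waves and show that they can replace any source with positive definite traceless part. In Section 4 we apply this to the Schwarzschild solution. Section 5 contains discussions.

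\section{The WTDiff gravity at finite action}

Let $\hat g_{\mu\nu}=|g|^{-1/n}g_{\mu\nu}$ be the Weyl invariant metric, which has determinant $-1$.\footnote{The signature is $(-,+,\dots,+)$ and the curvature conventions are those of \cite{Oda1}. Inequalities between symmetric tensors are meant as quadratic forms on $\RR^n$. We write $I$ for the unit matrix and $\Tr$ for the Euclidean trace. The word ``traceless'' always refers to the Lorentzian metric.} Up to a surface term the action of the WTDiff gravity is
\begin{equation}
S=\frac12\int d^nx\,R(\hat g)\simeq\frac12\int d^nx\,\hat g^{\mu\nu}\hat\Gamma^\alpha_{\mu\beta}\hat\Gamma^\beta_{\nu\alpha},
\end{equation}
and its equations of motion are
\begin{equation}
G^T_{\mu\nu}(\hat g)\equiv R_{\mu\nu}(\hat g)-\frac1n\hat g_{\mu\nu}R(\hat g)=0.
\label{eom}
\end{equation}
These are the equations $G^T_{\mu\nu}=\Delta^T_{\mu\nu}$ of \cite{Oda1}, written in terms of $\hat g$. We fix the Weyl symmetry by $g=\hat g$ and call such a metric unimodular.

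The components of $\Ric$, $R$ and $G^T$, with indices in any position, have the form
\begin{equation}
\partial\big(a(g)\,\partial g\big)+b(g)(\partial g,\partial g),
\label{form}
\end{equation}
where $a$ and $b$ are smooth functions of a Lorentzian matrix. They are thus distributions whenever $g$ is continuous and $\partial g\in L^2_{\rm loc}$. They converge as distributions when the metrics converge locally uniformly and in $W^{1,2}_{\rm loc}$ \cite{GT,LM}. For $p\ge2$, a {\it $W^{1,p}$ solution} is a continuous unimodular metric with $\partial g\in L^p_{\rm loc}$ which satisfies (\ref{eom}) in this sense. Its action is finite on every compact region.

Let us see when the usual argument for the equivalence survives. We use a commutator estimate of the kind that gives energy conservation for ideal fluids \cite{CET}.

\begin{theorem}\label{rigid}
A $W^{1,3}$ solution on a connected open set has constant scalar curvature. It therefore satisfies $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ with the constant $\Lambda=\frac{n-2}{2n}R$.
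\end{theorem}

\begin{proof}
We work on a compact subset, where the mollified metrics $g_\epsilon$ are Lorentzian for small $\epsilon$. Let ${\cal T}(g)$ denote the mixed components of $G^T(|g|^{-1/n}g)$, which again have the form (\ref{form}). Since ${\cal T}(g)=0$, we may subtract its mollification and obtain
\begin{align*}
{\cal T}(g_\epsilon)={}&\partial\big[(a(g_\epsilon)-a(g))\,\partial g_\epsilon\big]
+\partial\big[a(g)\,\partial g_\epsilon-(a(g)\,\partial g)_\epsilon\big]\\
&+\big[b(g_\epsilon)(\partial g_\epsilon,\partial g_\epsilon)-(b(g)(\partial g,\partial g))_\epsilon\big].
\end{align*}
Each term tends to zero in $L^{3/2}$. For the first, $a(g_\epsilon)-a(g)$ is $O(\epsilon)$ in $L^3$ and tends to zero in $W^{1,3}$, while $\epsilon\,\partial^2g_\epsilon\to0$ in $L^3$. For the second we use the commutator lemma \cite[Lemma II.1]{DL}: if $a\in W^{1,3}$ and $v\in L^3$, then $\partial[av_\epsilon-(av)_\epsilon]\to0$ in $L^{3/2}_{\rm loc}$. In the third, both parts converge to $b(g)(\partial g,\partial g)$.

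The Bianchi identity for the smooth unimodular metric $\hat g_\epsilon$ reads
\[
\frac{n-2}{2n}\,\partial_\nu R(\hat g_\epsilon)=\partial_\mu{\cal T}^\mu{}_\nu(g_\epsilon)-\Gamma^\alpha_{\mu\nu}(\hat g_\epsilon)\,{\cal T}^\mu{}_\alpha(g_\epsilon).
\]
The connection is bounded in $L^3$, so the right-hand side tends to zero as a distribution. Since $R(\hat g_\epsilon)\to R(g)$, we get $\partial_\nu R(g)=0$.
\end{proof}

\section{Replacing a source by gravitational waves}

In this section we fix
\begin{equation}
k=\min\{n-2,4\},\qquad 2<p<p_n=\frac{4(k+2)}{k+4}.
\end{equation}
The waves will be focused in $k$ transverse directions. Positive constants $c,C$ depend only on $n$ and $p$ unless we say otherwise.

\subsection{The transverse profile}

For a large number $N$, a real symmetric $k\times k$ matrix $\M$, and $y\in\RR^k/\ZZ^k$, define
\begin{align}
\psi(\M,y)&=N^{-k/2}\sum_{\xi\in\ZZ^k}\exp\big(-\pi|\xi|^2/N^2+2\pi i(\xi\cdot y-\xi\cdot\M\xi)\big),\\
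\Psi(y)&=N^{k/2}\sum_{j\in\ZZ^k}\exp\big(-\pi N^2|y-j|^2/101\big).
\end{align}
The norm $\|\psi\|_2^2$ on the torus is independent of $\M$ and tends to $2^{-k/2}$ as $N\to\infty$. The Talbot revival is the identity $\psi(\M+I,y)=\psi(\M,y)$.

The Fourier coefficients $\Psi_\xi$ of $\Psi$ are Gaussian in $\xi/N$ and of height $CN^{-k/2}$. Since $2\le k\le4$, we have
\begin{equation}
\Psi_0=CN^{-k/2},\qquad\sum_{\xi\ne0}\frac{|\Psi_\xi|}{|\xi|^2}\le C,\qquad\int\Psi^{p/2}dy\le CN^{kp/4-k}.
\label{Psi}
\end{equation}

The next lemma says that $\psi$ is focused near $\M=0$ and $\M=I$, and is typically spread out in between.

\begin{lemma}\label{talbot}
(i) If $|\M|\le5N^{-2}$ or $|\M-I|\le5N^{-2}$, then $|\psi(\M,y)|\le\Psi(y)$.

(ii) Let $Z$ be a random symmetric matrix with bounded probability density and with $I/2\le Z\le2I$. For $0<s\le1/2$,
\[
{\mathbb E}\,\|\psi(\pm sZ,\cdot)\|_p^p\le Cs^{-k(p-2)/4},
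\]
where $C$ depends on the bound for the density but not on $N$.
\end{lemma}

\begin{proof}
(i) We may assume $|\M|\le5N^{-2}$. With $D=N^{-2}I+2i\M$, Poisson summation gives
\[
\psi=N^{-k/2}(\det D)^{-1/2}\sum_je^{-\pi(y-j)\cdot D^{-1}(y-j)}.
\]
Now use $|\det D|\ge N^{-2k}$ and ${\rm Re}\,D^{-1}\ge N^2I/101$.

(ii) Let $c_h$ be the Fourier coefficients of $|\psi|^2$, so that $|c_h|\le c_0\le1$. The identity $|\xi+h|^2+|\xi|^2=2|\xi+h/2|^2+|h|^2/2$ and Poisson summation give
\[
|c_h|\le e^{-\pi|h|^2/2N^2}\,\Theta(2\M h),\qquad\Theta(v)=\sum_{j\in\ZZ^k}e^{-\pi N^2|v-j|^2/2}.
\]
The function $\Theta$ is even and periodic, with integral $CN^{-k}$ over a unit cell.

For $h\ne0$ the vector $v=2sZh$ has density at most $C(s|h|)^{-k}$, and $s|h|\le|v|\le4s|h|$. If $s|h|\ge1/8$, this region is covered by $C(s|h|)^k$ cells, so ${\mathbb E}\,\Theta(v)\le CN^{-k}$. If $s|h|<1/8$, including the case $h=0$, then $|v|\le1/2$ and $\Theta(v)\le e^{-\pi N^2s^2|h|^2/2}+CN^{-k}$. Since $N^{-2}+N^2s^2\ge2s$, we find
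\[
{\mathbb E}\,\|\psi\|_4^4\le\sum_h{\mathbb E}\,|c_h|\le C+\sum_he^{-\pi s|h|^2}\le Cs^{-k/2}.
\]
H\"older's inequality gives $\|\psi\|_p^p\le(\|\psi\|_4^4)^{(p-2)/2}$, and Jensen's inequality completes the proof.
\end{proof}

\subsection{One wave in a cube}

We identify symmetric tensors with endomorphisms by means of the metric. If $X$ is symmetric and traceless, then $ge^X$ has the same determinant as $g$. For small $X$,
\begin{align}
\Ric(ge^X)={}&\Ric(g)+{\cal L}X+{\cal Q}(X)\nonumber\\
&+O\big(|X|+|X||\partial X|+|X||\partial X|^2+|X|^2|\partial^2X|\big),
\label{expand}\\
({\cal L}X)_{\mu\nu}={}&\nabla_{(\mu}\nabla^\alpha X_{\nu)\alpha}-\tfrac12\Box X_{\mu\nu}.\nonumber
\end{align}
Here ${\cal Q}$ consists of the terms $X\partial^2X$ and $\partial X\partial X$ that one finds for a constant background, with $g$ frozen at the point in question. The constant in the remainder depends on $g$.

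The symbol of ${\cal L}$ at a covector $\nu$ is
\[
\sigma(\nu)B=\tfrac12(\nu\otimes B\nu+B\nu\otimes\nu)-\tfrac12|\nu|^2B.
\]
For a unit timelike covector $v$ and a unit spacelike covector $\nu$ orthogonal to it, put
\begin{equation}
B(v,\nu)=-2v\otimes v-\frac{2g}{n-2}+\frac{4\,\nu\otimes\nu}{n-2},\qquad S(v)=v\otimes v+\frac{g}{n-2}.
\end{equation}
Then $B$ is traceless and $B\nu=2\nu/(n-2)$, whence
\begin{equation}
\sigma(\nu)B(v,\nu)=S(v).
\label{dust}
\end{equation}
The tensor $S(v)$ is the Ricci tensor of dust. Its traceless part $v\otimes v+g/n$ is positive definite.

\begin{proposition}\label{cube}
There are $\epsilon_0,c,C>0$ with the following property. Let $g$ be a smooth unimodular metric on the cube $[-4,4]^n$, with coordinates $z^\mu$ and with $\delta=\|g-\eta\|_{C^2}\le\epsilon_0$. Let $0<a\le\epsilon_0$, $\mu>0$ and $\ell=dz^1-dz^0$. Then there are a smooth unimodular metric $g'$, equal to $g$ near the boundary, and a function $0\le q\le1$, with $q\ge c$ on a set of volume at least $c$, such that
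\begin{gather}
\|g'-g\|_\infty\le\mu,\qquad\|\partial(g'-g)\|_p\le Ca,\label{P1}\\
G^T(g')\ge G^T(g)-a^2q\,\ell\otimes\ell-(\mu+Ca^2\delta)I,\label{P2}\\
\|\Ric(g')-\Ric(g)+a^2q\,\ell\otimes\ell\|_{p/2}\le\mu+Ca^2\delta.\label{P3}
\end{gather}
\end{proposition}

\begin{proof}
We choose in turn a large $N$, a small tube radius $\rho$, and a large frequency $\omega$. The symbol $o(1)$ denotes a quantity that becomes uniformly as small as we wish under these choices. Two constants $C_0,C_1$, depending only on $n$ and $p$, are fixed in Step 6.

Write $\tau=z^1$. Let $0\le\chi(\tau)\le1$ be smooth, supported in $[0,1]$ and equal to $1$ on $[N^{-2},1-N^{-2}]$, with $|\chi'|\le CN^2$. Let $0\le\chi_1(\tau)\le1$ be smooth, equal to $1$ within $N^{-2}$ of the points $0$ and $1$, and zero beyond $2N^{-2}$ from them.

\medskip\noindent{\it Step 1. Two slabs of dust.}
Put $f_0=C_1aN^{2-k/2}\chi_1$. Solve $\beta''=f_0$ with $\beta=0$ for $\tau\le-1$, so that $|\beta|+|\beta'|=O(N^{-k/2})$. Let $0\le\zeta_0\le1$ be a fixed cutoff in the cube, equal to $1$ on $[-3,3]^n$. Let $v_0$ be the normalized projection of $dz^0$ orthogonal to $d\tau$, and set
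\[
g_1=g\exp\big(\beta\zeta_0|d\tau|^{-2}B(v_0,d\tau/|d\tau|)\big).
\]
By (\ref{expand}) and (\ref{dust}),
\begin{equation}
\Ric(g_1)=\Ric(g)+f_0\zeta_0\,[S(v_0)+o(1)]+o(1).
\label{slab}
\end{equation}
Moreover $g_1-g$ is $o(1)$, and so are its first derivatives and all its second derivatives except $\partial_\tau^2$. From now on all geometric operations refer to $g_1$.

\medskip\noindent{\it Step 2. The rays.}
Write $z=(\tau,z')$ and $z_\perp=(z^2,\dots,z^{k+1})$. Let ${\cal B}$ be a small fixed closed ball about zero in the space of symmetric $k\times k$ matrices. For $b\in[-1,1]^{n-1}$ and $Q\in{\cal B}$, solve $g_1^{-1}(du,du)=0$ near $(0,b)$ with
\[
u|_{\tau=0}=-z^0+\tfrac12(z_\perp-b_\perp)\cdot Q(z_\perp-b_\perp),\qquad\partial_\tau u>0.
\]
The integral curves of $K=\nabla u$ are null geodesics, which we call rays. The ray $\gamma_b$ through $(0,b)$ does not depend on $Q$.

With $\tau$ as time, the rays form a Hamiltonian flow in $(z',\partial_{z'}u)$. Its linearization along $\gamma_b$ involves only $z'$-derivatives of $g_1$ of order at most two. Hence the differential at $b$ of the map from the initial point to the point at time $\tau$ is
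\[
J=J_0(\tau)+J_1(\tau)Q,
\]
where $J_0,J_1$ are independent of $Q$ and lie within $O(\delta)+o(1)$ of their flat values. In flat space $J=I+\tau Q$, with $Q$ extended by zero. For small ${\cal B}$ and $\epsilon_0$, the matrix $J$ is therefore within $1/10$ of $I$ for $-1/2\le\tau\le3/2$, and $u$ is smooth near this part of $\gamma_b$.

Let $w^1,\dots,w^k$ be constant along the rays and equal to $z^2,\dots,z^{k+1}$ at $\tau=0$. The $dw^i$ are orthogonal to $du$. Define a matrix function $\M$ by
\begin{equation}
K\M^{ij}=g_1^{-1}(dw^i,dw^j),\qquad\M|_{\tau=0}=0.
\label{Mdef}
\end{equation}
Let $P$ be its value on $\gamma_b$ at $\tau=1$. We replace $w$ by $P^{-1/2}w$ and change $\M$ accordingly. The values $\M(\tau)$ on $\gamma_b$ then satisfy $\M(0)=0$, $\M(1)=I$ and $|d\M/d\tau|\le2$.

We now choose $Q$. Put $Z=\M(\tau)/\tau$ for $0<\tau\le1/2$, and $Z=(I-\M(\tau))/(1-\tau)$ for $1/2<\tau<1$. In flat space these matrices are
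\[
(I+Q)(I+\tau Q)^{-1}\qquad\mbox{and}\qquad(I+\tau Q)^{-1}.
\]
Their derivatives with respect to $Q$ at $Q=0$ are $1-\tau$ and $-\tau$ times the identity, and these factors have modulus at least $1/2$.

In general $Z$ is the average of $d\M/d\tau$ over $[0,\tau]$ or $[\tau,1]$, and $d\M/d\tau$ is a smooth expression in $J$, $P$, $K$ and $g_1$ on $\gamma_b$. So $Z$ differs from its flat value by $O(\delta)+o(1)$ in $C^1({\cal B})$, uniformly in $\tau$ and $b$. For small ${\cal B}$ and $\epsilon_0$, the map $Q\mapsto Z$ is thus uniformly bi-Lipschitz, with $I/2\le Z\le2I$.

If $Q$ is uniformly distributed in ${\cal B}$, Lemma \ref{talbot}(ii) applies with $s=\min\{\tau,1-\tau\}$. Since $k(p-2)/4<1$, its bound is integrable in $\tau$. Hence for each $b$ there is a $Q\in{\cal B}$, which we fix, such that
\begin{equation}
\int_0^1\|\psi(\M(\tau),\cdot)\|_p^p\,d\tau\le C.
\label{good}
\end{equation}

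\medskip\noindent{\it Step 3. The tubes.}
Let $b$ run over a grid of mesh $10\rho$ in $[-1,1]^{n-1}$. The tube of $b$ is formed by the rays of its function $u$ which start within $\rho$ of $b$, for $-1/2\le\tau\le3/2$.

All the $\gamma_b$ belong to the single congruence with $Q=0$, whose differential is within $1/10$ of $I$. They therefore stay $9\rho$ apart at each $\tau$. For small $\rho$, each tube stays within $2\rho$ of its $\gamma_b$ and has cross-sections of volume comparable to $\rho^{n-1}$. The tubes are thus disjoint, lie in $[-3,3]^n$, and fill a fixed fraction of the cube.

The metric $g_1$ and the number $N$ are already fixed, and $(b,Q)$ ranges over a compact set. For small $\rho$ we therefore have, on every tube,
\begin{equation}
\begin{gathered}
|du-\ell|\le C\delta+o(1),\qquad\|\psi(\M(z),\cdot)\|_p^p\le\|\psi(\M(\tau),\cdot)\|_p^p+1,\\
|\psi(\M(z),y)|\le\Psi(y)\quad\mbox{where }\chi_1\ne0.
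\end{gathered}
\label{tube}
\end{equation}
The last bound is Lemma \ref{talbot}(i). Let $0\le\zeta\le1$ be a cutoff for the tube which is constant along the rays and equals $1$ on those starting within $\rho/2$ of $b$.

\medskip\noindent{\it Step 4. The perturbation.}
On a tube take orthonormal covectors $m_1,m_2$ which are orthogonal to $du$, parallel along $K$, and initially close to $dz^2,dz^3$. Put
\[
m=\frac{m_1+im_2}{\sqrt2},\qquad{\sf e}=\kappa\,m\otimes m,\qquad2K\kappa+(\Box u)\kappa=0,\qquad\kappa|_{\tau=0}=1.
\]
The vector $\kappa^2K$ is divergence free and $J$ is close to $I$, so $1/2\le\kappa^2\le2$ once ${\cal B}$, $\epsilon_0$ and $\rho$ are small enough. The tensor ${\sf e}$ is bounded and traceless, and ${\sf e}(K,\cdot)=0$.

The amplitudes below are smooth in $(z,y)$ and periodic in $y$. They are evaluated at $y=(\omega/\pi)^{1/2}w(z)$. We set $g'=g_1e^X$, where on each tube
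\begin{align}
X&=\omega^{-1}{\rm Re}\,\big[e^{i\omega u}(W_0+\omega^{-1/2}W_1+\omega^{-1}W_2)\big]+\omega^{-1}(H\,du\otimes du+Y),\nonumber\\
W_0&=a\chi\zeta\,\psi(\M,y)\,{\sf e},
\end{align}
and $X=0$ outside the tubes.

The tensors $W_1,W_2$ fix the gauge. The divergence of $e^{i\omega u}W$ has the form
\[
e^{i\omega u}\big(i\omega W(K,\cdot)+\omega^{1/2}D_yW+D_zW\big),
\]
where $D_y,D_z$ are first order operators independent of $\omega$. The map $W\mapsto W(K,\cdot)$ from traceless symmetric tensors to covectors is onto. Using a smooth right inverse, we solve
\[
iW_1(K,\cdot)=-D_yW_0,\qquad iW_2(K,\cdot)=-D_yW_1-D_zW_0.
\]
The first term of $X$ then has divergence $O(\omega^{-3/2})$, and the derivative of this divergence is $O(\omega^{-1/2})$.

The terms $H$ and $Y$ redistribute curvature in $y$. Put
\[
f=C_0aN^2\chi_1\zeta\,\Psi(y),\qquad F=\tfrac18\chi^2\zeta^2\kappa^2|\psi(\M,y)|^2,
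\]
and let $\bar f$ and $q$ be their means in $y$. Then $0\le q\le1$, and $q\ge c$ where $\chi\zeta=1$.

Let $v$ be the normalized projection of $dz^0$ orthogonal to all the $dw^i$. Let $\nu_\xi=\xi_idw^i$, which is spacelike with $|\nu_\xi|\ge c|\xi|$. We define $H$ and $Y$ to have zero mean and Fourier coefficients
\[
H_\xi=\frac{a^2F_\xi}{2\pi|\nu_\xi|^2},\qquad Y_\xi=-\frac{f_\xi}{4\pi|\nu_\xi|^2}\,B(v,\nu_\xi/|\nu_\xi|)\qquad(\xi\ne0).
\]
By (\ref{Psi}),
\begin{equation}
|Y|\le CC_0aN^2\chi_1\zeta.
\label{Y}
\end{equation}
The tensor $X$ is traceless, so $g'$ is unimodular.

\medskip\noindent{\it Step 5. The Ricci tensor.}
Since $du$ is null and orthogonal to the $dw^i$, Eq.~(\ref{Mdef}) gives
\[
\Box(e^{i\omega u}W)=\omega e^{i\omega u}\Big(2i\nabla_KW+i(\Box u)W+\frac1\pi(K\M^{ij})\partial_{y^i}\partial_{y^j}W\Big)+O(\omega^{1/2}).
\]
Thus $W_1$ and $W_2$ contribute $O(\omega^{-1/2})$ to $\Box X$. For $W_0$, the derivative of $\psi$ through $\M$ cancels the last term in the bracket. The transport equation for $\kappa$ cancels $\Box u$, and $K\zeta=0$. Only the derivative of $\chi$ remains.

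On a mode $\omega^{-1}Ve^{2\pi i\xi\cdot y}$, the operator ${\cal L}$ gives $-4\pi\sigma(\nu_\xi)Ve^{2\pi i\xi\cdot y}+O(\omega^{-1/2})$. We use (\ref{dust}) and $\sigma(\nu_\xi)(du\otimes du)=-\frac12|\nu_\xi|^2du\otimes du$ to obtain
\begin{equation}
{\cal L}X=a\zeta(K\chi)\,{\rm Im}(e^{i\omega u}\psi\,{\sf e})+a^2(F-q)\,du\otimes du+(f-\bar f)S(v)+o(1).
\label{lin}
\end{equation}

The remainder in (\ref{expand}) is $O(\omega^{-1})$. In ${\cal Q}(X)$, only the terms in which both derivatives fall on the phase $\theta=\omega u$ survive as $\omega\to\infty$. They are the quadratic part of the Ricci tensor of $g_1e^{X_0}$, where
\[
X_0={\rm Re}(e^{i\theta}W_0)+H\,du\otimes du+Y
\]
is regarded as a function of $\theta$ alone and everything else is frozen.

If $Y=0$, this metric is a plane wave. It has a constant $uu$ component and a transverse metric $\gamma(\theta)=\exp{\rm Re}(e^{i\theta}W_0)$ of unit determinant. The Ricci tensor of such a wave is $-\frac14{\rm tr}(\gamma^{-1}\gamma')^2\,d\theta\otimes d\theta$. Since ${\rm tr}\,{\sf e}^2=0$ and ${\rm tr}\,{\sf e}\bar{\sf e}=\kappa^2$, its quadratic part contributes $-a^2F\,du\otimes du$. The terms containing $Y$ are bilinear in $Y$ and $\partial_\theta^2X_0$. Hence
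\begin{equation}
{\cal Q}(X)=-a^2F\,du\otimes du+O(|Y||W_0|)+o(1).
\label{quad}
\end{equation}

Adding (\ref{slab}), (\ref{lin}) and (\ref{quad}), we arrive at
\begin{align}
\Ric(g')={}&\Ric(g)-a^2q\,du\otimes du+\big\{fS(v)+E\big\}\nonumber\\
&+\big\{f_0\zeta_0[S(v_0)+o(1)]-\bar fS(v)\big\}+o(1).
\label{total}
\end{align}
Here $E$ collects the first term of (\ref{lin}) and the term $O(|Y||W_0|)$. By (\ref{tube}) and (\ref{Y}),
\[
|E|\le C(C_0^{-1}+a)f,
\]
with $C$ independent of $C_0$ and $C_1$.

\medskip\noindent{\it Step 6. The estimates.}
The traceless parts of $S(v)$ and $S(v_0)$ lie between $cI$ and $CI$. We take $C_0$ large and $\epsilon_0$ small, so that the first brace in (\ref{total}) has nonnegative traceless part. By (\ref{Psi}) we have $\bar f\le CC_0aN^{2-k/2}\chi_1\zeta_0$, so the same holds for the second brace if $C_1$ is large. With the first bound in (\ref{tube}), this proves (\ref{P2}).

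As $\omega\to\infty$, the integral of a continuous function of $(z,y)$ at $y=(\omega/\pi)^{1/2}w(z)$ tends to the integral of its mean in $y$, because the $dw^i$ are independent. The support of $\chi_1$ has length $O(N^{-2})$. Therefore (\ref{Psi}) gives
\begin{equation}
\int\big(f^{p/2}+f_0^{p/2}\big)\,d^nz\le CN^{\,p(k+4)/4-(k+2)}.
\label{gain}
\end{equation}
The exponent is negative precisely because $p<p_n$. Both braces in (\ref{total}) are bounded by $C(f+f_0)$, so (\ref{P3}) follows.

Finally, $g'-g=o(1)$ and $|\partial(g'-g)|\le Ca\chi\zeta|\psi|+o(1)$. We average in $y$ again and use (\ref{good}) and (\ref{tube}). Each tube contributes at most $Ca^p\rho^{n-1}$ to the integral of $(a\chi\zeta|\psi|)^p$, and there are at most $C\rho^{1-n}$ tubes. This proves (\ref{P1}).
\end{proof}

\subsection{Iteration}

Proposition \ref{cube} removes a part of the source and keeps the rest positive. We can now remove all of it.

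\begin{theorem}\label{approx}
Let $g_0$ be a smooth unimodular metric on $\RR^n$. Suppose that $G^T(g_0)$ is positive definite on an open set $U$ and vanishes outside $U$. For $2<p<p_n$ and $\epsilon>0$ there is a $W^{1,p}$ solution $g$ on $\RR^n$ such that $g=g_0$ outside $U$, $R(g)\in L^{p/2}_{\rm loc}$, and
\[
\|g-g_0\|_{L^\infty(\RR^n)}<\epsilon,\qquad\|R(g)-R(g_0)\|_{L^{p/2}(\RR^n)}<\epsilon.
\]
\end{theorem}

\begin{proof}
Suppose first that $U$ is bounded. Let $g$ be smooth and unimodular with $G^T(g)>0$ on $U$, and put
\[
{\cal I}(g)=\int_U\big(\Tr G^T(g)\big)^{p/2}d^nx.
\]
We claim that for every $\epsilon'>0$ there is a metric $g'$ of the same kind, with $g'-g$ compactly supported in $U$, such that
\begin{equation}
\begin{gathered}
{\cal I}(g')\le\vartheta\,{\cal I}(g),\qquad\|\partial(g'-g)\|_p^p\le C{\cal I}(g),\\
\|g'-g\|_\infty\le\epsilon',\qquad\|R(g')-R(g)\|_{p/2}\le\epsilon'.
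\end{gathered}
\label{step}
\end{equation}
Here $\vartheta<1$ depends only on $n$ and $p$, while $C$ may also depend on bounds for $|g_{\mu\nu}|$ and $|g^{\mu\nu}|$ on $U$.

Fix $x_0\in U$. Since $G^T(x_0)$ is positive definite, it is diagonal in some $g(x_0)$-orthonormal coframe $\theta^\mu$, with entries $\lambda_\mu>0$. Tracelessness says $\lambda_0=\sum_i\lambda_i$, so
\[
G^T(x_0)=\sum_{i=1}^{n-1}\frac{\lambda_i}2\big[(\theta^0+\theta^i)^2+(\theta^0-\theta^i)^2\big].
\]
Taking half of the largest of these squares, we obtain a null covector $\ell_0$ with
\[
2\,\ell_0\otimes\ell_0\le G^T(x_0),\qquad\Tr(\ell_0\otimes\ell_0)\ge\frac1{4n}\Tr G^T(x_0).
\]

Choose a matrix ${\sf A}$ with ${\sf A}^{t}g(x_0){\sf A}=\eta$ and ${\sf A}^t\ell_0=\pm\alpha\ell$, where $\alpha>0$. We can do so by an orthogonal diagonalization, a rescaling and a spatial rotation. Thus ${\sf A}$ and ${\sf A}^{-1}$ are bounded in terms of $g$ and $g^{-1}$, and $\alpha^2\le C\,\Tr G^T(x_0)$.

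For small $L$, call the image of $[-4,4]^n$ under $z\mapsto x_0+L{\sf A}z$ a cell. The metric ${\sf A}^tg(x_0+L{\sf A}z){\sf A}$ is unimodular and has $\delta=O(L)$. Its Ricci tensor is $L^2{\sf A}^t\Ric(g){\sf A}$. We apply Proposition \ref{cube} to it with $a=L\alpha$ and $\mu=L^3$, and return to the coordinates $x$. With $O(L)$ depending on $g$ and $x_0$, we have on the cell
\[
G^T(g')\ge G^T(g)-q\,\ell_0\otimes\ell_0-O(L)I\ge\tfrac12G^T(x_0)-O(L)I>0.
\]

Further, $g'-g=O(L^3)$, and the mean of $|\partial(g'-g)|^p$ over the cell is at most $C\alpha^p$. By (\ref{P3}), and since $\ell_0$ is null at $x_0$, the quantities
\[
G^T(g')-G^T(g)+q\,\ell_0\otimes\ell_0\qquad\mbox{and}\qquad R(g')-R(g)
\]
are $O(L)$ in the $L^{p/2}$ mean. As $q\ge c$ on a fixed fraction of the cell, the integral of $(\Tr G^T)^{p/2}$ over the cell drops by a factor $1-c_1$, with $c_1=c_1(n,p)>0$. All this holds for every $L$ below a threshold depending on $x_0$, $g$ and $\epsilon'$.

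The cells have bounded eccentricity. By Vitali's covering theorem, finitely many disjoint cells in $U$ carry at least half of ${\cal I}(g)$. Modifying $g$ on these proves (\ref{step}) with $\vartheta=1-c_1/2$.

We now iterate (\ref{step}), with errors $\epsilon'$ whose sum is less than $\epsilon$ and so small that the metrics stay in a fixed compact set of Lorentzian matrices. The resulting $g_i$ satisfy ${\cal I}(g_i)\le\vartheta^i{\cal I}(g_0)$. They converge uniformly and in $W^{1,p}_{\rm loc}$ to a unimodular metric $g$. Moreover $G^T(g_i)\to0$ in $L^{p/2}$, and $R(g_i)-R(g_0)$ converges in $L^{p/2}$. By the continuity of the expressions (\ref{form}), $g$ is a solution and $R(g)=\lim R(g_i)$.

For unbounded $U$, carry out the iteration simultaneously in the intersections of $U$ with the open cubes of the integer grid, with summable errors. Every $g_i$ is smooth, and the faces of the cubes have measure zero. Hence $G^T(g_i)\to0$ in $L^{p/2}_{\rm loc}(\RR^n)$, and the same conclusion follows.
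\end{proof}

\section{Schwarzschild solution}

The solution found in \cite{Oda1} is, with $r=|x|$ the spatial radius,
\begin{equation}
ds^2=-\Big(1-\frac{2M}{r^{n-3}}\Big)dt^2+(dx^i)^2+\frac{2M}{r^2(r^{n-3}-2M)}(x^idx^i)^2.
\label{oda}
\end{equation}
Let $M>0$, and let $r_0$ lie outside the photon sphere, that is, $r_0^{n-3}>(n-1)M$. To apply Theorem \ref{approx} we need a smooth interior for the region $r\ge r_0$ with $G^T>0$. Einstein's cluster \cite{Einstein}, which has no radial pressure, will serve.

Choose a smooth function $m(r)$ which is a positive multiple of $r^{n-1}$ near $r=0$, has $m'>0$ on $(0,r_0)$, equals $M$ for $r\ge r_0$, and obeys $(n-1)m<r^{n-3}$ for $r>0$. A suitable smoothing of $M\min\{1,(r/r_0)^{n-1}\}$ has these properties. Put
\begin{gather}
ds_0^2=-e^{2\phi}dt^2+\frac{dr^2}{A}+r^2d\Omega_{n-2}^2,\qquad A=1-\frac{2m}{r^{n-3}},\\
r\phi'=\lambda\equiv\frac{(n-3)(1-A)}{2A},\nonumber
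\end{gather}
with $\phi$ normalized by $e^{2\phi}=A$ for $r\ge r_0$. The bound on $m$ is equivalent to $\lambda<1$.

In the static orthonormal frame the Einstein tensor is diagonal. Its time, radial and angular entries are
\[
D=\frac{(n-2)m'}{r^{n-2}},\qquad0,\qquad\frac{\lambda D}{n-2},
\]
where the last follows from the conservation law. The corresponding entries of $G^T$ are
\begin{equation}
D-\frac{(1-\lambda)D}n,\qquad\frac{(1-\lambda)D}n,\qquad\frac{\lambda D}{n-2}+\frac{(1-\lambda)D}n,
\end{equation}
and the scalar curvature is $2(1-\lambda)D/(n-2)$. All of these are positive for $r<r_0$ and vanish for $r\ge r_0$.

It remains to make the metric unimodular. We introduce Cartesian coordinates $x^i$ with the same angles and with
\begin{equation}
|x|^{n-1}=(n-1)\int_0^re^{\phi(s)}A(s)^{-1/2}s^{n-2}ds.
\end{equation}
Near the origin $|x|/r$ is a smooth positive function of $r^2$. We therefore obtain a smooth metric $g_0$ on $\RR^n$ with determinant $-1$.

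For $r\ge r_0$ we have $r^{n-1}=|x|^{n-1}+{\rm const}$, which is the shift of the radius already present in Schwarzschild's own derivation \cite{Schw}. In this region the map $x\mapsto rx/|x|$ preserves volume and carries $g_0$ into (\ref{oda}). The exterior of $g_0$ is thus the solution of \cite{Oda1} up to a transverse diffeomorphism, and $g_0=\eta+O(|x|^{3-n})$.

Now apply Theorem \ref{approx} with $U=\{r<r_0\}$. The function $R(g_0)$ is static and positive on $U$, so its $L^{p/2}$ norm over $U$ is infinite. Consequently $R(g)$ cannot vanish almost everywhere in $U$, whereas it vanishes for $r>r_0$.

The components of $g_0$ and of its inverse are bounded, and both $\partial_t$ and $dt$ are uniformly timelike. For small $\epsilon$, then, $t$ is a time function for $g$ and the coordinate speed of light is bounded. Every straight worldline of small coordinate speed is timelike. Every event can therefore send a signal to infinity, and there is no horizon. Together with Theorem \ref{rigid}, this proves our main result.

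\begin{theorem}\label{main}
Let $n\ge4$, $M>0$, $r_0^{n-3}>(n-1)M$ and $2\le p<p_n$. The vacuum equations of the WTDiff gravity have a $W^{1,p}$ solution on the whole of $\RR^n$ with the following properties.
\begin{enumerate}
\item Outside a spatial ball it is the Schwarzschild solution (\ref{oda}) on $r\ge r_0$, up to a transverse diffeomorphism.
\item It has no horizon, and it can be taken uniformly as close as we wish to the smooth static metric $g_0$.
\item Its scalar curvature is a non-constant function in $L^{p/2}_{\rm loc}$. It therefore does not solve the vacuum Einstein equations with any cosmological constant.
\end{enumerate}
For $p\ge3$, every $W^{1,p}$ solution on $\RR^n$ with property 1 is Ricci flat. In particular, for $n\ge6$ all $W^{1,p}$ solutions of the WTDiff gravity are solutions of general relativity if and only if $p\ge3$.
\end{theorem}

The case $p=2$ follows from any larger admissible $p$. Note also that $R(\hat g)$ is Weyl invariant and is a scalar under transverse diffeomorphisms, so property 3 does not depend on the gauge.

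\section{Discussions}

We have shown that the Schwarzschild solution of the WTDiff gravity can be continued over all of space-time, with no matter and no horizon, to a solution of locally finite action which general relativity does not possess. The cosmological term is an integration constant when the connection is in $L^3$. For $n\ge6$, no smaller exponent is enough. Theorem \ref{approx} shows that the phenomenon is not special to the Schwarzschild metric, since any smooth source with positive definite traceless part can be removed in the same way.

One may picture the variable cosmological term as exchanging energy with gravitational waves of arbitrarily short wavelength, in analogy with anomalous dissipation in a fluid. The solutions are rough inside the ball, where the full curvature tensor is defined only as a distribution. We do not claim that they are static, spherically symmetric or stable.

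Our result is not sharp in four and five dimensions. The estimate (\ref{gain}) requires four transverse directions in order to reach $p=3$, and only two or three are available there. Whether the equivalence with general relativity holds for $8/3\le p<3$ when $n=4$, and for $20/7\le p<3$ when $n=5$, remains an open problem.

\begin{thebibliography}{99}

\bibitem{ABGV} E. Alvarez, D. Blas, J. Garriga and E. Verdaguer, Nucl. Phys. B {\bf 756} (2006) 148.

\bibitem{Oda1} I. Oda, ``Schwarzschild Solution from WTDiff Gravity'', preprint DPUR/TH/50 (2016).

\bibitem{Oda2} I. Oda, ``Classical Weyl Transverse Gravity'', arXiv:1610.05441.

\bibitem{CGG} R. Carballo-Rubio, L. J. Garay and G. Garc\'ia-Moreno, ``Unimodular Gravity vs General Relativity: A status report'', arXiv:2207.08499.

\bibitem{OR} G. Odak and S. Ribisi, ``Weyl-transverse gravity with boundaries'', arXiv:2601.15976.

\bibitem{JPS} T. Josset, A. Perez and D. Sudarsky, Phys. Rev. Lett. {\bf 118} (2017) 021102.

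\bibitem{IQ} A. Idrissov and H. Quevedo, ``Static Spherically Symmetric Solutions in Nonconservative Unimodular Gravity'', arXiv:2609.13628.

\bibitem{Jump} ``Can the cosmological constant undergo abrupt changes?'', arXiv:gr-qc/0509104.

\bibitem{GT} R. Geroch and J. Traschen, Phys. Rev. D {\bf 36} (1987) 1017.

\bibitem{LM} P. G. LeFloch and C. Mardare, Port. Math. {\bf 64} (2007) 535.

\bibitem{ABS} L. Andersson, R. Beig and B. G. Schmidt, ``Static self-gravitating elastic bodies in Einstein gravity'', arXiv:gr-qc/0611108.

\bibitem{BKT} A. Burtscher, M. K.-H. Kiessling and A. S. Tahvildar-Zadeh, ``Weak second Bianchi identity for static, spherically symmetric spacetimes with timelike singularities'', arXiv:1901.00813.

\bibitem{Isaacson} R. A. Isaacson, Phys. Rev. {\bf 166} (1968) 1263, 1272.

\bibitem{CB} Y. Choquet-Bruhat, Commun. Math. Phys. {\bf 12} (1969) 16.

\bibitem{Burnett} G. A. Burnett, J. Math. Phys. {\bf 30} (1989) 90.

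\bibitem{HL} C. Huneau and J. Luk, ``High-frequency solutions to the Einstein equations'', Class. Quantum Grav. {\bf 41} (2024).

\bibitem{Wheeler} J. A. Wheeler, Phys. Rev. {\bf 97} (1955) 511.

\bibitem{BH} D. R. Brill and J. B. Hartle, Phys. Rev. {\bf 135} (1964) B271.

\bibitem{Nash} J. Nash, Ann. Math. {\bf 60} (1954) 383.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., Ann. Math. {\bf 170} (2009) 1417.

\bibitem{BV} T. Buckmaster and V. Vicol, Ann. Math. {\bf 189} (2019) 101.

\bibitem{QZ} P. Qu and M. Zhang, ``Sharp non-uniqueness of weak solutions to the semilinear wave equation'', arXiv:2609.15442.

\bibitem{BK} M. V. Berry and S. Klein, J. Mod. Opt. {\bf 43} (1996) 2139.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. {\bf 165} (1994) 207.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Invent. Math. {\bf 98} (1989) 511.

\bibitem{Einstein} A. Einstein, Ann. Math. {\bf 40} (1939) 922.

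\bibitem{Schw} K. Schwarzschild, Sitzungsber. Preuss. Akad. Wiss. (1916) 189.

\end{thebibliography}

\end{document}
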